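\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\CAT}{\ensuremath{\mathrm{CAT}(0)}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title[Fillings of least weight in sublevel sets]{A short proof of polynomial filling bounds for sublevel sets in CAT(0) cube complexes}
\author{Claude}
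\date{Autonomous unpublished manuscript}
\keywords{Filling functions, CAT(0) cube complexes, hyperplanes, Higman--Thompson groups}
\subjclass[2020]{Primary 20F65; Secondary 20J05, 20F69}

\begin{document}

\begin{abstract}
Weis proved that high sublevel sets of a discrete Morse function on a \CAT{} cube complex have polynomial integral homological filling functions, under a density and an overlap hypothesis on the descending links. We give a short proof. Summing one elementary move over all hyperplanes shows that a filling of least height-weighted volume cannot leave the sublevel set. The argument uses only the overlap hypothesis and gives a polynomial of degree $O(k^2)$ in dimension $k$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{homological filling function} $\FV^k_Y$ of a cell complex $Y$ records how many $k$-cells may be needed to fill an integral $(k-1)$-cycle of a given size. If a group acts properly and cocompactly on $Y$, and $Y$ is $(k-1)$-connected, then the growth of this function is an invariant of the group~\cite{Young}. For Thompson's groups and many of their relatives, the natural choice of $Y$ is a \emph{sublevel set} $X_{\leq a}$ of a discrete Morse function $h$ on a \CAT{} cube complex $X$~\cite{Brown,Stein,Farley}.

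Cycles are easy to fill in $X$, so the problem is to bring a filling down to height $a$ without making it much larger. Arguments of this type appear in the work of Gersten--Short~\cite{GS}, Abrams--Brady--Dani--Duchin--Young~\cite{ABDDY}, and Kropholler--Llosa Isenrich--Soroko~\cite{KLS}. Removing one level at a time, as in Bestvina--Brady Morse theory~\cite{BB}, may cost a constant factor per level. Weis~\cite{Weis} recently showed that the total cost is nevertheless polynomial under two hypotheses, \emph{strong uniform density of descending links} and the \emph{large overlap condition}.

The purpose of this paper is to give a simpler proof of Weis's theorem. We prove it in the following form, whose hypothesis is a part of his (see Remark~\ref{rem:weis}).

\begin{thmalpha}\label{thm:main}
Let $X$ be a \CAT{} cube complex with a discrete Morse function $h$, let $a_0\geq1$ be an integer, and let $\delta>0$. Suppose that every vertex $v$ with $h(v)\geq a_0$ is assigned a finite non-empty set $\cH(v)$ of hyperplanes dual to descending edges at $v$, and that
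\begin{equation}\label{eq:overlap}
\size{\cH(v)\symdiff\cH(w)}\leq\frac{\delta}{h(v)}\,\size{\cH(v)\cup\cH(w)}
\end{equation}
for all adjacent vertices $v,w$ with $h(v)>h(w)\geq a_0$. Put
\[
D_k=k(4k+3)\lceil\delta\rceil+1,\qquad a_k=\max\{a_0,\,D_k+1\}.
\]
Then for all integers $k\geq2$ and $a\geq a_k$, the complex $X_{\leq a}$ is $(k-1)$-acyclic and
\[
\FV^k_{X_{\leq a}}(n)\leq(k-1)\,n^2\binom{a+(k-1)n}{D_k}\qquad(n\in\mathbb N).
\]
In particular, $\FV^k_{X_{\leq a}}$ is polynomial.
\end{thmalpha}

The degree $D_k+2$ is quadratic in $k$, whereas the degree produced by the proof in~\cite{Weis} grows factorially. Weis's principal application is that the Higman--Thompson groups have polynomial filling functions in all dimensions. With Theorem~\ref{thm:main}, this takes the following form.

\begin{coralpha}\label{cor:HT}
Let $d\geq2$ and $r\geq1$, and let $G$ be $F_{d,r}$, $T_{d,r}$, or $V_{d,r}$. Then $\FV^k_G(n)=O\bigl(n^{6dk(4k+3)+3}\bigr)$ for every $k\geq2$.
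\end{coralpha}

Theorem~\ref{thm:main} also covers the Stein--Farley complexes of R\"over--Nekrashevych groups, for which \eqref{eq:overlap} is verified in~\cite[Section~6]{Weis}.

\subsection*{Strategy of proof}
Give a cube of height $m>a$ the weight $\binom{m}{D}$, and choose a filling in $X$ of least total weight. Each hyperplane $\eta$ provides a competitor: slide cubes down across $\eta$ wherever the sets $\cH(v)$ allow it, and keep the side faces that are swept out along the border of the moving region. Now fix a cube of height $m>a$. By~\eqref{eq:overlap}, all but a proportion $k\delta/m$ of the hyperplanes relevant to this cube lower it, which saves a proportion $D/m$ of its weight. Each of the others multiplies its weight by at most $4k+3$. For large $D$ the savings outweigh the losses. Hence a filling containing such a cube would have a lighter competitor.

The overlap condition is due to Weis, as is the observation that it makes cancellation between neighbouring prisms typical. His proof clears a whole level at each step. For this it constructs bounded contractions of the descending links, coordinates them through random orders on hyperplanes, and follows the error terms through an induction on the levels. We need only one move that lowers the weight, and so none of these constructions occurs here. The Euclidean isoperimetric inequality for $X$ used in~\cite{Weis} is replaced by an elementary quadratic bound.

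Testing a minimiser against a family of deformations and adding up the results is a classical device, used for instance by Lawson and Simons~\cite{LS}. Averaging in filling problems goes back to Federer and Fleming~\cite{FF}. Sliding a cycle across a hyperplane and averaging over the hyperplanes gives Gromov's linear filling inequality in a single cube, as presented by Dotterrer~\cite[Lemma~3.1]{Dotterrer}.

\subsection*{Structure}
Section~\ref{sec:prelim} fixes notation and lists the basic properties of hyperplanes on which the proof rests. Section~\ref{sec:pushing} proves Theorem~\ref{thm:main}, and Section~\ref{sec:HT} deduces Corollary~\ref{cor:HT}.

\subsection*{Disclosure of AI usage}
The proofs and the text of this paper were produced by a large language model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homological filling functions}
Chains are cellular and have integer coefficients. The norm of $c=\sum_Qc_QQ$ is $\norm{c}=\sum_Q\size{c_Q}$. A \emph{filling} of a cycle $z$ is a chain $b$ with $\partial b=z$.

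\begin{defn}
Let $k\geq2$ and let $Y$ be a $(k-1)$-acyclic CW complex. Then $\FV^k_Y(n)$ is the supremum, over all $(k-1)$-cycles $z$ with $\norm z\leq n$, of the least norm of a filling of $z$ in $Y$. This function is called \emph{polynomial} if it is bounded above by a polynomial.
\end{defn}

\subsection{Hyperplanes and prisms}
Let $X$ be a \CAT{} cube complex, not necessarily finite-dimensional or locally finite. A subcomplex is \emph{convex} if it contains every cube whose vertices it contains and every shortest edge path between two of its vertices. We use the following standard facts; see~\cite{Sageev,Chepoi,Haglund}.

\begin{enumerate}
\item[(H1)] Each hyperplane cuts $X$ into two components. The subcomplexes spanned by the vertices of these components are its \emph{halfspaces}. The edge distance between two vertices is the number of hyperplanes separating them.
\item[(H2)] Halfspaces are convex, and a non-empty convex subcomplex $K$ is the intersection of the halfspaces containing it. It is a \CAT{} cube complex whose hyperplanes are the non-empty intersections of $K$ with hyperplanes of $X$.
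\item[(H3)] The \emph{carrier} of a hyperplane $\eta$, that is, the union of the cubes meeting $\eta$, is a product $[0,1]\times\eta$. Its two \emph{sides} $\{0\}\times\eta$ and $\{1\}\times\eta$ are convex. In particular, each vertex lies on at most one edge dual to $\eta$.
\end{enumerate}

Let $S$ be a side of the carrier of $\eta$, and choose the coordinate so that $S=\{1\}\times\eta$. For an oriented cube $Q\subseteq S$, let $I_\eta Q=[0,1]\times Q$ be the \emph{prism} over $Q$, and let $Q^\eta=\{0\}\times Q$ be the parallel cube on the other side. With the product orientation,
\begin{equation}\label{eq:prism}
\partial I_\eta Q=Q-Q^\eta-I_\eta\partial Q.
\end{equation}

\section{Pushing across hyperplanes}\label{sec:pushing}

\subsection{Morse functions and large overlap}

\begin{defn}
A \emph{discrete Morse function} is a map $h\colon X\to\mathbb R$, affine on each cube, whose values at the two ends of any edge are consecutive integers. An edge is \emph{descending} at its higher end. Every cube $Q$ has exactly one vertex at which all incident edges of $Q$ descend. This \emph{top vertex} is the unique maximum of $h$ on $Q$, and its value is the \emph{height} of $Q$. The cubes of height at most $a$ form the \emph{sublevel set} $X_{\leq a}$.
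\end{defn}

\begin{rem}\label{rem:weis}
Strong uniform density, as defined in~\cite[Section~4.2]{Weis}, provides a finite set $E(v)$ of at least $N_m\geq1$ descending edges at each vertex $v$ of height $m\geq a_0$. It asks that each descending edge at $v$ span a square with all but at most $b_m$ of the other edges in $E(v)$, where $b_m/N_m\to0$. The large overlap condition is~\eqref{eq:overlap} for the sets $\cH(v)$ of hyperplanes dual to the edges in $E(v)$. Since $a_0$ may always be increased, these hypotheses imply that of Theorem~\ref{thm:main}. The numbers $b_m$ will play no role.
\end{rem}

\subsection{The weighted estimate}
Assume the hypothesis of Theorem~\ref{thm:main}. Fix integers $k\geq1$ and $a\geq a_k$, and write $D=D_k$. The choice of these constants ensures that
\begin{equation}\label{eq:constants}
D>k(4k+3)\delta\qquad\text{and}\qquad\binom aD\geq D+1\geq k+1.
\end{equation}

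\begin{defn}
The \emph{weight} $W(Q)$ of a cube of height $m$ is $1$ if $m\leq a$, and $\binom mD$ if $m>a$. The weight of a chain is $W(\sum_Qc_QQ)=\sum_Q\size{c_Q}\,W(Q)$.
\end{defn}

\begin{defn}
Let $\eta$ be a hyperplane. For a cube $Q$ of any dimension with top vertex $v$, set
\[
\Pi_\eta Q=
\begin{cases}
I_\eta Q&\text{if $h(v)>a$, $\eta\in\cH(v)$, and $Q$ lies in a side of the carrier of $\eta$,}\\
0&\text{otherwise.}
\end{cases}
\]
Extend $\Pi_\eta$ linearly. The \emph{push across $\eta$} is the chain map $P_\eta=\id-\partial\Pi_\eta-\Pi_\eta\partial$.
\end{defn}

In the first case of this definition, the edge at $v$ dual to $\eta$ descends, so $v$ is also the top vertex of $I_\eta Q$. Thus $P_\eta$ does not increase heights. It fixes every chain in $X_{\leq a}$, since $\Pi_\eta$ vanishes there.

\begin{lem}\label{lem:estimate}
Let $Q$ be a $k$-cube of height $m>a$. Then $P_\eta Q=Q$ for all but finitely many hyperplanes $\eta$, and
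\[
\sum_\eta\bigl(W(P_\eta Q)-W(Q)\bigr)<0.
\]
\end{lem}

\begin{proof}
Let $v_0$ be the top vertex of $Q$, and let $v_1,\dots,v_k$ be its neighbours in $Q$, which have height $m-1\geq a_0$. Of the $2k$ facets of $Q$, half have top vertex $v_0$, and the others have top vertices $v_1,\dots,v_k$. Put
\[
\cU=\bigcup_{i=0}^k\cH(v_i),\qquad\cG=\bigcap_{i=0}^k\cH(v_i).
\]
The set $\cU$ is finite and non-empty. Each element of $\cU\setminus\cG$ lies in $\cH(v_0)\symdiff\cH(v_i)$ for some $i\geq1$, so~\eqref{eq:overlap} gives
\begin{equation}\label{eq:few}
\size{\cU\setminus\cG}\leq\frac{k\delta}{m}\,\size{\cU}.
\end{equation}

\emph{Case 1: $\eta\notin\cU$.} Then $\Pi_\eta$ vanishes on $Q$ and on its facets, so $P_\eta Q=Q$.

\emph{Case 2: $\eta\in\cU\setminus\cG$.} The chain $P_\eta Q=Q-\partial\Pi_\eta Q-\Pi_\eta\partial Q$ has norm at most $1+(2k+2)+2k$, and its cubes have height at most $m$. Hence $W(P_\eta Q)\leq(4k+3)W(Q)$.

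\emph{Case 3: $\eta\in\cG$.} For $i\geq1$, the unique edge at $v_i$ dual to $\eta$ descends at $v_i$, so it is not the edge to $v_0$. Therefore $v_0,\dots,v_k$ lie in the same side $S$ of the carrier of $\eta$. Every hyperplane crossing $Q$ separates $v_0$ from some $v_i$, so every halfspace containing $S$ contains $Q$. As $S$ is convex, $Q\subseteq S$. Consequently $\Pi_\eta$ agrees with $I_\eta$ on $Q$ and on its facets of height greater than $a$, and~\eqref{eq:prism} gives
\[
P_\eta Q=Q^\eta+(I_\eta-\Pi_\eta)\partial Q.
\]
If $m>a+1$, this is the single cube $Q^\eta$, of height $m-1$. If $m=a+1$, it is a signed sum of the $k+1$ facets of $I_\eta Q$ that miss the top vertex $v_0$. These lie in $X_{\leq a}$, so their total weight is $k+1\leq\binom aD$. In both situations,
\[
W(P_\eta Q)\leq\binom{m-1}{D}=\Bigl(1-\frac Dm\Bigr)W(Q).
\]

Combining Cases 2 and 3 with~\eqref{eq:few} and~\eqref{eq:constants}, we obtain
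\[
\sum_{\eta\in\cU}W(P_\eta Q)\leq\Bigl(1-\frac Dm+\frac{k(4k+3)\delta}{m}\Bigr)\size{\cU}\,W(Q)<\size{\cU}\,W(Q).
\]
By Case 1, this proves the lemma.
\end{proof}

\subsection{Fillings in a sublevel set}

\begin{prop}\label{prop:minimal}
Let $z$ be a $(k-1)$-cycle in $X_{\leq a}$, and let $b$ be a filling of $z$ in $X$. Then $z$ has a filling in $X_{\leq a}$ of norm at most $W(b)$.
\end{prop}

\begin{proof}
Weights are non-negative integers, so $z$ has a filling $c=\sum_Qc_QQ$ in $X$ of least weight. For every hyperplane $\eta$ we have $\partial P_\eta c=P_\eta z=z$, and hence
\[
0\leq W(P_\eta c)-W(c)\leq\sum_Q\size{c_Q}\bigl(W(P_\eta Q)-W(Q)\bigr).
\]
Sum the right-hand side over all $\eta$. Cubes in $X_{\leq a}$ contribute zero. By Lemma~\ref{lem:estimate}, any other cube with $c_Q\neq0$ would contribute finitely many non-zero terms with negative sum. So $c$ lies in $X_{\leq a}$, and $\norm c=W(c)\leq W(b)$.
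\end{proof}

It remains to find some filling of polynomial weight. The next lemma follows the induction in~\cite[Lemma~3.1]{Dotterrer}. Its first step is the familiar fact that a finite median graph has a peripheral halfspace~\cite{Mulder}, whose proof we include.

\begin{lem}\label{lem:ambient}
Let $K$ be a \CAT{} cube complex with at most $N<\infty$ hyperplanes. Every cycle $z$ of positive dimension in $K$ has a filling of norm at most $N\norm z$.
\end{lem}

\begin{proof}
We use induction on $N$. If $K$ has no hyperplanes, it is a point and $z=0$. Otherwise, choose a halfspace $A$ of $K$ that is minimal under inclusion. Let $\eta$ be its hyperplane, $A'$ the opposite halfspace, and $S$ the side of the carrier of $\eta$ contained in $A$. Then $A=S$. Indeed, by (H2) and (H3), a vertex of $A$ outside $S$ would lie in a halfspace $B$ disjoint from $S$. Since $B$ is connected and every edge path from $A$ to $A'$ meets $S$, we would have $B\subsetneq A$.

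Define $JQ=I_\eta Q$ for cubes $Q\subseteq A$, and $JQ=0$ for all other cubes. By~\eqref{eq:prism}, the map $\id-\partial J-J\partial$ sends each $Q\subseteq A$ to $Q^\eta$, sends each prism $I_\eta Q$ to zero, and fixes each cube of $A'$. Hence $z-\partial Jz$ is a cycle in $A'$ of norm at most $\norm z$. As $A'$ has at most $N-1$ hyperplanes, this cycle has a filling of norm at most $(N-1)\norm z$. Adding $Jz$ gives the required filling of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complex $X_{\leq a}$ is non-empty, since every vertex above it has a descending edge. As $X$ is contractible and $a\geq a_k\geq\dots\geq a_1$, Proposition~\ref{prop:minimal}, applied in dimensions $1,\dots,k$, shows that $X_{\leq a}$ is $(k-1)$-acyclic.

Let $z$ be a $(k-1)$-cycle in $X_{\leq a}$ with $\norm z\leq n$, and put $N=(k-1)n$. Let $Z_1,\dots,Z_s$ be the components of the union of the closed cubes occurring in $z$. Then $z=\sum_iz_i$, where $z_i$ is a cycle in $Z_i$ and $\sum_i\norm{z_i}=\norm z$. Let $K_i$ be the intersection of all halfspaces containing $Z_i$. Since $Z_i$ is connected, a hyperplane that misses $Z_i$ also misses $K_i$. Each $(k-1)$-cube meets $k-1$ hyperplanes, so $K_i$ has at most $N$ hyperplanes. By (H1), its vertices are within distance $N$ of $Z_i$, so $K_i\subseteq X_{\leq a+N}$.

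Fill each $z_i$ in $K_i$ using Lemma~\ref{lem:ambient}. The sum is a filling $b$ of $z$ in $X_{\leq a+N}$ with $\norm b\leq Nn$. By Proposition~\ref{prop:minimal}, $z$ has a filling in $X_{\leq a}$ of norm at most
\[
W(b)\leq Nn\binom{a+N}{D_k}.\qedhere
\]
\end{proof}

\section{Application to Higman--Thompson groups}\label{sec:HT}

This section repeats the count of~\cite[Section~5]{Weis} in order to obtain an explicit value of $\delta$. Let $G$ be $F_{d,r}$, $T_{d,r}$, or $V_{d,r}$, and let $X$ be its Stein--Farley complex. We recall the following facts from~\cite{Brown,Stein,Farley,Witzel}; see also the account in~\cite[Section~5]{Weis}.

The complex $X$ is a \CAT{} cube complex with a $G$-invariant discrete Morse function. The action on each sublevel set is proper and cocompact, and the connectivity of $X_{\leq a}$ tends to infinity with $a$. Let $v$ have height $m\geq3$, and put $\ell=r+(d-1)m$. The descending edges at $v$ correspond to the $d$-element intervals of $\{1,\dots,\ell\}$ for $F_{d,r}$, to the $d$-element cyclic intervals for $T_{d,r}$, and to the ordered $d$-tuples of distinct elements for $V_{d,r}$. Two of them span a square exactly when their underlying sets are disjoint.

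\begin{proof}[Proof of Corollary~\ref{cor:HT}]
Take $a_0=3$, and let $\cH(v)$ consist of all hyperplanes dual to descending edges at $v$. Let $e$ be an edge descending from $v$ to $w$, where $h(v)=m>3$. If a descending edge at $v$ spans a square with $e$, then its hyperplane belongs to $\cH(w)$. The proportion of descending edges at $v$ that do not span a square with $e$ is at most $(2d-1)/(\ell-d+1)$ for $F_{d,r}$ and $T_{d,r}$, and at most $d^2/\ell$ for $V_{d,r}$. Both numbers are at most $3d/m$. Since $\size{\cH(w)}\leq\size{\cH(v)}$, it follows that
\[
\size{\cH(v)\symdiff\cH(w)}\leq2\,\size{\cH(v)\setminus\cH(w)}\leq\frac{6d}{m}\,\size{\cH(v)}.
\]
So Theorem~\ref{thm:main} applies with $\delta=6d$. By~\cite[Lemma~1]{Young}, every $(k-1)$-connected complex with a proper cocompact $G$-action computes $\FV^k_G$, up to affine rescaling and an additive linear term. Taking $X_{\leq a}$ with $a$ large completes the proof.
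\end{proof}

\end{document}
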